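\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\C{\mathbb C}
\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\qed{\hfill $\square$}
\renewcommand\Re{{\rm Re}\,}
\renewcommand\Im{{\rm Im}\,}

\title{\bf Comparison theorems for compact composition operators on Hardy-Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} \emph{We determine all the pairs of Orlicz functions $\Phi$, $\Psi$, and all the exponents $0<p\leq\infty$, such that every composition operator which is compact on $H^\Phi$ and belongs to the Schatten class $S_p(H^2)$ is compact on $H^\Psi$. When this fails, there is a univalent counterexample. The proof rests on a description, up to constants, of the Carleson functions of the composition operators in $S_p$. In particular, $C_\phi\in S_p$ implies $\rho_\phi(h)=o\big(h(\log 1/h)^{-4/p}\big)$; the exponent $4/p$ is twice the known one and is optimal. We also determine when compactness on $H^\Psi$ implies membership in $S_p$.}

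\section{Introduction}

Whether a composition operator $C_\phi$ is compact on the Hardy space $H^p$ does not depend on $p<\infty$ (\cite{ST}). Lef\`evre, Li, Queff\'elec and Rodr{\'\i}guez-Piazza characterized compactness on the Hardy-Orlicz spaces $H^\Psi$ in \cite{Mem}, and found that it does depend on $\Psi$. In \cite{JMAA}, Theorem~3.1, they showed that, as soon as $\Psi$ fails the condition $\Delta_2$, some composition operator is compact on $H^2$ and not on $H^\Psi$; its symbol has a singular inner factor. They also exhibited a space $H^\Psi$ with this property lying between $H^3$ and all the spaces $H^{3+\eps}$ (\cite{JMAA}, Corollary~5.3).

The same paper examines when the operator can be taken in a Schatten class $S_p=S_p(H^2)$. Consider the condition
\begin{equation}\label{theta}
\Psi(Ax)=O\big(\Psi(x)\,[\log\Psi(x)]^\theta\big)\qquad\text{for every }A>1.
\end{equation}
There is no such operator in $S_p$ if \eqref{theta} holds with $\theta=2/p$ (proof of Proposition~3.3 there), and there is one if \eqref{theta} fails for some $\theta>4/p$ (Theorem~5.2 there). Later work dealt with the Nevanlinna counting function (\cite{Nev}), surjective symbols (\cite{Rev}), Bergman-Orlicz spaces (\cite{Berg}, \cite{Li}) and the ball (\cite{Char}). To our knowledge, the gap between $2/p$ and $4/p$ has remained, and no criterion was available for comparing two arbitrary Hardy-Orlicz spaces. We settle both points, with no regularity assumption on the Orlicz functions.
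\medskip

All our conditions are expressed through the functions
\begin{equation}\label{defD}
D_A^\Psi(t)=\max\Big\{\frac{\Psi(Ax)}{\Psi(x)}\,;\ 1\leq\Psi(x)\leq t\Big\},\qquad A>1,\ t\geq1,
\end{equation}
which are bounded exactly when $\Psi\in\Delta_2$.

Section~\ref{main section} contains the main result (Theorem~\ref{main}): compactness on $H^\Phi$ and membership in $S_p$ together imply compactness on $H^\Psi$ if and only if, for every $B>1$, there is $A>1$ with
\[
D_B^\Psi(t)=O\big(D_A^\Phi(t)+(\log t)^{4/p}\big).
\]
Otherwise, there is a counterexample whose symbol is univalent, is continuous on the closed disk, and touches the circle at one point only. Theorem~3.1 of \cite{JMAA} follows from the case $\Phi(x)=x^2$, $p=\infty$. We deduce that the exact exponent in \eqref{theta} is $4/p$, endpoint included (Corollary~\ref{cor Schatten}), and that the failure of interpolation found near $H^3$ occurs between any two Hardy-Orlicz spaces, provided that one Orlicz function grows essentially faster than the other (Corollary~\ref{cor interpolation}).

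The proof depends on two results about $H^2$. In Section~\ref{section necessary}, we show that
\begin{equation}\label{log condition}
C_\phi\in S_p\quad\Longrightarrow\quad\int_0^1\Big(\frac{\rho_\phi(h)}{h}\Big)^{p/2}\log\frac1h\,\frac{dh}{h}<\infty,
\end{equation}
where $\rho_\phi$ is the Carleson function of $\phi$. Without the logarithm, this is contained in the proof of \cite{JFA}, Proposition~3.4, and it is the origin of the exponent $2/p$. In Section~\ref{section construction}, we show that \eqref{log condition} cannot be improved: every possible Carleson function is, up to constants, that of a univalent symbol for which \eqref{log condition} is an equivalence. Sharp results on singular numbers were known for particular univalent symbols and for regular domains with one contact point (\cite{ST}, \cite{JFA}, \cite{EEN}, \cite{QS}). Here \eqref{log condition} holds for all symbols, and the prescribed function may be irregular.

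In Section~\ref{section converse}, we find all the $\Psi$ for which compactness on $H^\Psi$ implies membership in $S_p$ (Theorem~\ref{converse}). For $p\leq2$, the condition $\Delta^2$, known to be sufficient (\cite{Mem}, \cite{JMAA}), turns out to be necessary; for $p>2$ it is not. Section~\ref{section Bergman} carries the main result over to Bergman-Orlicz spaces.

\section{Notation and preliminaries}

Let $\D$ be the unit disk, $\T$ the unit circle, $m$ the normalized Lebesgue measure on $\T$, and ${\cal A}$ the area measure. We write $f\lesssim g$ for $f=O(g)$, and $f\approx g$ when $f\lesssim g\lesssim f$. A \emph{symbol} is an analytic map $\phi\colon\D\to\D$, and $C_\phi f=f\circ\phi$. We call ${\cal U}$ the set of univalent symbols which extend continuously to $\overline\D$, with $\phi(1)=1$ and $|\phi|<1$ on $\overline\D\setminus\{1\}$. The class $S_\infty$ consists of all compact operators on $H^2$, and $4/\infty=0$.

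If $m_\phi$ is the image of $m$ under the boundary values of $\phi$, the \emph{Carleson function} is
\[
\rho_\phi(h)=\sup_{\xi\in\T}m_\phi\big(\{z\in\overline\D\,;\ |z|\geq1-h,\ |\arg(z\bar\xi)|\leq h\}\big).
\]
The Nevanlinna counting function (for $w\neq\phi(0)$) and its maximal function are
\[
N_\phi(w)=\sum_{\phi(z)=w}\log\frac1{|z|}\,,\qquad \nu_\phi(h)=\sup_{|w|\geq1-h}N_\phi(w).
\]

An \emph{Orlicz function} is, as in \cite{JMAA}, an increasing, strictly convex function $\Psi\colon[0,\infty)\to[0,\infty)$ with $\Psi(0)=0$ and $\Psi(x)/x\to\infty$. In examples, we only specify it for large $x$. The space $H^\Psi$ consists of the $f\in H^1$ such that $\int_\T\Psi(|f|/C)\,dm<\infty$ for some $C$, with the Luxemburg norm. We have $\Psi\in\Delta_2$ if $\Psi(2x)=O(\Psi(x))$, and $\Psi\in\Delta^2$ if $[\Psi(x)]^2\leq\Psi(Ax)$ for some $A>1$ and all large $x$.

Put $\chi_A^\Psi(t)=\Psi\big(A\Psi^{-1}(t)\big)$; we drop the superscript when only one Orlicz function is involved. Then $D_A(t)=\max_{1\leq s\leq t}\chi_A(s)/s$. This quantity is non-decreasing in $A$ and in $t$, and is at least $A$. Since $\Psi$ is convex and $\Psi^{-1}$ is concave,
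\begin{equation}\label{chi}
K\chi_A(t)\leq\chi_{KA}(t)\quad\text{and}\quad\chi_A(Kt)\leq\chi_{KA}(t),\qquad K\geq1.
\end{equation}

We shall use the following known theorems.
\smallskip

(A) (\cite{McC}, \cite{Shap}) $C_\phi$ is compact on $H^2$ if and only if $\rho_\phi(h)=o(h)$, if and only if $\nu_\phi(h)=o(h)$.

(B) (\cite{Mem}, Theorem~4.18) $C_\phi$ is compact on $H^\Psi$ if and only if, for every $A>1$, $\rho_\phi(1/t)\,\chi_A(t)\to0$ as $t\to\infty$. It is then compact on $H^2$.

(C) (\cite{Nev}, Theorem~1.1) There is a constant $C$ such that, for small $h$, $C^{-1}\rho_\phi(h/C)\leq\nu_\phi(h)\leq C\rho_\phi(Ch)$.

(D) (\cite{LZ}) For $0<p<\infty$, $C_\phi\in S_p$ if and only if
\[
\int_\D\Big(\frac{N_\phi(w)}{\log1/|w|}\Big)^{p/2}\frac{d{\cal A}(w)}{(1-|w|^2)^2}<\infty.
\]

By Littlewood's inequality $N_\phi(w)\leq\log\big|\frac{1-\bar w\phi(0)}{w-\phi(0)}\big|$, only the convergence near $\T$ matters in (D). If $\|\phi\|_\infty<1$, then $C_\phi$ is compact on every $H^\Psi$ and lies in every $S_p$.
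\medskip

A \emph{gauge} is a non-decreasing function $\omega\colon(0,1]\to(0,1]$ which tends to $0$ at $0$. We say that $\omega$ is a \emph{gauge of $\phi$} if, for some $C\geq1$ and all small $h$,
\begin{equation}\label{gauge}
C^{-1}h\,\omega(h/C)\leq\rho_\phi(h)\leq Ch\,\omega(Ch).
\end{equation}
By (C), one may replace $\rho_\phi$ by $\nu_\phi$ in this definition. We set
\[
I_p(\omega)=\int_0^1\omega(h)^{p/2}\log\frac1h\,\frac{dh}h\,\cdot
\]
When \eqref{gauge} holds, $I_p(\omega)$ is finite if and only if the integral in \eqref{log condition} is.

The existence of gauges can be deduced from \cite{Mem}, Theorem~4.19, but we need a particular one. Throughout, $\zeta=x+iy$ and $U(\zeta)=N_\phi(\e^{i\zeta})$.

\begin{lemma}\label{kappa}
Assume that $\|\phi\|_\infty=1$ and that $C_\phi$ is compact on $H^2$. Let $y_0=\log1/|\phi(0)|\in(0,\infty]$. Then
\[
\kappa(y)=\frac1y\,\sup_xU(x+iy)
\]
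is positive, continuous and non-decreasing on $(0,y_0)$. If $0<y_1<\min(1,y_0)$ is small enough, $\kappa\big(\min(h,y_1)\big)$ is a gauge of $\phi$.
\end{lemma}

\noindent{\bf Proof.} For $0<r<1$, Jensen's formula gives
\[
N_r(w):=\sum_{\phi(z)=w}\log^+\frac r{|z|}=\int_\T\log|w-\phi(r\xi)|\,dm(\xi)-\log|w-\phi(0)|.
\]
This function is continuous and subharmonic on $\C\setminus\{\phi(0)\}$, and it vanishes off a compact subset of $\D$. Hence $U_r(\zeta)=N_r(\e^{i\zeta})$ is continuous, subharmonic and $2\pi$-periodic in $\{y<y_0\}$, and vanishes for $y\leq\delta_r$, for some $\delta_r>0$. Moreover, $U_r$ increases to $U$ as $r$ increases to $1$.

By the three circles theorem, $\max_xU_r(x+iy)$ is convex in $y$. So is its supremum over $r$, namely $M(y)=\sup_xU(x+iy)$, which is finite by Littlewood's inequality. As $M(0)=0$, $\kappa$ is continuous and non-decreasing. It is positive because the connected set $\phi(\D)$ meets every circle $|w|=\e^{-y}$, $0<y<y_0$, and it tends to $0$ by (A). Finally, $M$ is increasing, so that $\nu_\phi(h)=M\big(\log\frac1{1-h}\big)$ lies between $h\kappa(h)$ and $2h\kappa(2h)$ for small $h$. \qed

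\begin{lemma}\label{criterion}
If $\omega$ is a gauge of $\phi$, the following are equivalent:\par
1) $C_\phi$ is compact on $H^\Psi$;\par
2) $\omega(1/t)\,D_A^\Psi(t)\to0$ as $t\to\infty$, for every $A>1$;\par
3) $\omega(1/t)\,D_A^\Psi(t)$ is bounded, for every $A>1$.
\end{lemma}

\noindent{\bf Proof.} Since $KD_A\leq D_{KA}$, 2) and 3) are equivalent. By \eqref{chi} and \eqref{gauge}, for $t$ large and $s=t/C$,
\[
\rho_\phi(1/t)\chi_A(t)\leq\omega(1/s)\frac{\chi_{CA}(s)}s\,,\qquad
\omega(1/t)\frac{\chi_A(t)}t\leq\rho_\phi(1/s)\chi_{CA}(s).
\]
By (B), 1) therefore means that $\omega(1/t)\chi_A(t)/t\to0$ for every $A$. This follows from 2). It also implies 2), because the monotonicity of $\omega$ gives, for $t\geq t_0$,
\[
\omega(1/t)D_A(t)\leq\omega(1/t)D_A(t_0)+\sup_{s\geq t_0}\omega(1/s)\frac{\chi_A(s)}s\,,
\]
and we may let $t$, and then $t_0$, tend to infinity. \qed

\section{Two arbitrary Orlicz functions}\label{main section}

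\begin{theorem}\label{main}
Let $\Phi$ and $\Psi$ be Orlicz functions, and $0<p\leq\infty$. The following are equivalent:\par
1) every composition operator which is compact on $H^\Phi$ and belongs to $S_p$ is compact on $H^\Psi$;\par
2) the same holds for the composition operators with symbol in ${\cal U}$;\par
3) for every $B>1$, there exists $A>1$ such that, as $t\to\infty$,
\begin{equation}\label{main condition}
D_B^\Psi(t)=O\big(D_A^\Phi(t)+(\log t)^{4/p}\big).
\end{equation}
The equivalence remains true if $S_p$ is replaced by $\bigcap_{p>0}S_p$ in 1) and 2), and the exponent $p\in(0,\infty)$ in 3) is allowed to depend on $B$.
\end{theorem}

We deduce it from the next two theorems, whose proofs occupy Sections~\ref{section necessary} and~\ref{section construction}.

\begin{theorem}\label{necessary}
For every symbol $\phi$ and $0<p<\infty$, the implication \eqref{log condition} holds. In particular, if $C_\phi\in S_p$, then $\rho_\phi(h)=o\big(h(\log1/h)^{-4/p}\big)$.
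\end{theorem}

\begin{theorem}\label{construction}
Every gauge $\omega$ is a gauge of some $\phi\in{\cal U}$ such that, for every $0<p<\infty$, $C_\phi\in S_p$ if and only if $I_p(\omega)<\infty$.
\end{theorem}

\noindent{\bf Proof of Theorem~\ref{main}.} Clearly 1) implies 2).

Assume 3), and let $C_\phi\in S_p$ be compact on $H^\Phi$. We may suppose that $\|\phi\|_\infty=1$, so that $\phi$ has a gauge $\omega$. By Lemma~\ref{criterion}, $\omega(1/t)D_A^\Phi(t)$ is bounded for every $A$. By Theorem~\ref{necessary} (trivially if $p=\infty$), so is $\omega(1/t)(\log t)^{4/p}$. Hence $\omega(1/t)D_B^\Psi(t)$ is bounded for every $B$, and $C_\phi$ is compact on $H^\Psi$. If $C_\phi$ lies in all the Schatten classes, this argument allows $p$ to depend on $B$.

Assume now that 3) fails for some $B$. As in \cite{JMAA}, we prescribe the Carleson function along a sequence. Put $\gamma_k=4/p$, or $\gamma_k=k$ in the case of $\bigcap_{p>0}S_p$. There are $\e\leq t_1<t_2<\cdots$, tending to infinity, such that
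\[
d_k:=D_B^\Psi(t_k)\geq2^k\big(D_{k+1}^\Phi(t_k)+(\log t_k)^{\gamma_k}\big).
\]
The sequence $(d_k)$ is non-decreasing and $d_k\geq2^k$. With $t_0=1$, we therefore define a gauge by $\omega(1)=1$ and
\[
\omega(1/t)=1/d_k\qquad\text{for }t_{k-1}<t\leq t_k.
\]
Let $\phi\in{\cal U}$ be given by Theorem~\ref{construction}. For $k\geq A$ and $t_{k-1}<t\leq t_k$, we have $\omega(1/t)D_A^\Phi(t)\leq2^{-k}$, whereas $\omega(1/t_k)D_B^\Psi(t_k)=1$. By Lemma~\ref{criterion}, $C_\phi$ is compact on $H^\Phi$, hence on $H^2$, and is not compact on $H^\Psi$. Finally, for $p<\infty$,
\[
I_p(\omega)\leq\sum_kd_k^{-p/2}(\log t_k)^2\leq\sum_k2^{-kp/2}(\log t_k)^{2-\gamma_kp/2},
\]
which is finite whenever $\gamma_k\geq4/p$ for large $k$. Thus 2) fails. \qed
\bigskip

\noindent{\bf Remark.} Let $\Psi_a(x)=\exp\big((\log x)^a\big)$, $a>1$. Then
\[
\log D_A^{\Psi_a}(t)\sim a\,(\log A)(\log t)^{1-1/a}.
\]
So, for $1<a<b$, compactness on $H^{\Psi_b}$ implies compactness on $H^{\Psi_a}$, and the converse fails, even for univalent symbols whose operator is in all the Schatten classes.

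\begin{corollary}\label{cor Schatten}
Let $\Psi$ be an Orlicz function.\par
1) For $0<p\leq\infty$, every composition operator in $S_p$ is compact on $H^\Psi$ if and only if \eqref{theta} holds with $\theta=4/p$.\par
2) Some composition operator lies in all the Schatten classes and is not compact on $H^\Psi$ if and only if
\[
\limsup_{x\to\infty}\frac{\log\big(\Psi(2x)/\Psi(x)\big)}{\log\log\Psi(x)}=\infty.
\]
In both cases, the counterexamples can be chosen with symbol in ${\cal U}$.
\end{corollary}

\noindent{\bf Proof.} Take $\Phi(x)=x^2$, so that $D_A^\Phi=A^2$. Since $(\log t)^{4/p}$ is non-decreasing, \eqref{main condition} reduces to $\Psi(Bx)=O\big(\Psi(x)[\log\Psi(x)]^{4/p}\big)$. This gives 1). For 2), it remains to see that only $B=2$ matters. If $\Psi(2x)\lesssim\Psi(x)[\log\Psi(x)]^\gamma$, then $\log\Psi(2x)\sim\log\Psi(x)$, and by iteration $\Psi(2^nx)\lesssim\Psi(x)[\log\Psi(x)]^{n\gamma}$ for each $n$. \qed

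\begin{corollary}\label{cor interpolation}
Let $\Phi_0$, $\Phi_1$ be Orlicz functions such that, for every $A>1$, $\Phi_0(Ax)\leq\Phi_1(x)$ for large $x$. There exist an Orlicz function $\Psi$ with $H^{\Phi_1}\subseteq H^\Psi\subseteq H^{\Phi_0}$, and $\phi\in{\cal U}$, such that $C_\phi$ is compact on $H^{\Phi_0}$ and on $H^{\Phi_1}$, but not on $H^\Psi$.

Moreover, for each $\beta>1$, there exist $\Psi$ with $H^{\beta+\eps}\subseteq H^\Psi\subseteq H^\beta$ for all $\eps>0$, and $\phi\in{\cal U}$, such that $C_\phi$ lies in all the Schatten classes and is not compact on $H^\Psi$.
\end{corollary}

\noindent{\bf Proof.} Let $Q(t)=\max_{1\leq s\leq t}\Phi_1\big(\Phi_0^{-1}(s)\big)/s$, and fix $A>1$. For large $s$, the hypothesis gives $A\Phi_1^{-1}(s)\leq\Phi_0^{-1}(s)$, and both $\chi_A^{\Phi_0}(s)$ and $\chi_A^{\Phi_1}(s)$ are at most $\Phi_1\big(\Phi_0^{-1}(s)\big)$. Hence $Q(t)\to\infty$, and $D_A^{\Phi_0}$, $D_A^{\Phi_1}$ are $O(Q)$. Apply Theorem~\ref{construction} to $\omega(1/t)=\min\big(1,1/Q(t)\big)$. The resulting $C_\phi$ is compact on $H^{\Phi_0}$ and on $H^{\Phi_1}$.

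As in \cite{JMAA}, Corollary~5.3, the function $\Psi$ will have sparse, abrupt increases. Since $Q$ is unbounded, there are arbitrarily large $t$ for which the maximum defining $Q(t)$ is attained at $s=t$. We can thus choose $x_n$ increasing to infinity such that $\Phi_0\leq\Phi_1$ on $[x_1,\infty)$ and, with $t_n=\Phi_0(x_n)$ and $\sigma_n=\Phi_1(x_n)/x_n$,
\[
Q(t_n)=\Phi_1(x_n)/t_n\,,\qquad\sigma_1+\cdots+\sigma_{n-1}\leq t_n/x_n\leq\sigma_n.
\]
Define the Orlicz function
\[
\Psi(x)=\Phi_0(x)+\sum_n\sigma_n(x-x_n)^+.
\]
On $[x_n,x_{n+1}]$, we have $\Phi_0(x)\leq\Psi(x)\leq\Phi_0(x)+2\sigma_nx\leq3\Phi_1(x)$, which gives the inclusions. Next, $\Psi(x_n)\leq2t_n$, so $\Psi^{-1}(t_n)\geq x_n/2$ and $\chi_4^\Psi(t_n)\geq\Psi(2x_n)\geq\Phi_1(x_n)$. Therefore $D_4^\Psi(t_n)\geq Q(t_n)$, and $C_\phi$ is not compact on $H^\Psi$.

For the last assertion, take $\Phi_0(x)=x^\beta$ and $\Phi_1(x)=x^\beta\exp\sqrt{\log x}$. Then $Q(t)\approx\exp\sqrt{(\log t)/\beta}$, and $I_p(\omega)<\infty$ for all $p$. \qed
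\bigskip

\noindent{\bf Remark.} With $\Phi_0(x)=x^\beta$ and $\Phi_1(x)=x^\beta(\log x)^\gamma$, $\gamma>0$, this construction gives $D_B^\Psi(t)\lesssim(\log t)^\gamma$ for every $B$, and $D_4^\Psi(t_n)\gtrsim(\log t_n)^\gamma$. For this $\Psi$, membership in $S_p$ implies compactness on $H^\Psi$ exactly when $p\leq4/\gamma$. Thus every critical value of $p$ occurs.

\section{Carleson functions and Schatten classes}\label{section necessary}

We prove here Theorem~\ref{necessary}. We may assume that $\|\phi\|_\infty=1$, and we keep the notation of Lemma~\ref{kappa} and of its proof. For $\lambda>0$, let
\[
\Omega_\lambda=\{\zeta\,;\ 0<y\leq y_1,\ U(\zeta)>\lambda y\},\qquad
\Lambda(\lambda)=\iint_{\Omega_\lambda\cap\{|x|\leq\pi\}}\frac{dx\,dy}{y^2}\,\cdot
\]
The argument of \cite{JFA} counts one Carleson window at each dyadic scale. The gain comes from the following fact: if $\kappa$ is nearly constant over $n$ dyadic scales, then the corresponding set $\Omega_\lambda$ has hyperbolic area at least of order $n^2$, and not only $n$.

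\begin{lemma}\label{area}
If $0<a<b\leq y_1$, $\kappa(a)\geq4\lambda$ and $\kappa(b)\leq8\lambda$, then
\[
\log(b/a)\leq\log8+\sqrt{5\Lambda(\lambda)}.
\]
\end{lemma}

Let us admit it for a moment.
\medskip

\noindent{\bf Proof of Theorem~\ref{necessary}.} Put $q=p/2$. For $u>0$, the sum of the $2^{-jq}$ over the integers $j$ with $2^{-j}<u$ is at most $C_qu^q$. Hence, by (D),
\begin{equation}\label{sum Lambda}
\sum_j2^{-jq}\Lambda(2^{-j})\leq C_q\int_0^{y_1}\!\!\int_{-\pi}^\pi\Big(\frac Uy\Big)^q\,\frac{dx\,dy}{y^2}<\infty.
\end{equation}
Fix $j_0$ with $2^{-j_0}\leq\kappa(y_1)$, and choose, for $j\geq j_0$, $a_j\in(0,y_1]$ such that $\kappa(a_j)=2^{-j}$. The $a_j$ decrease to $0$. Lemma~\ref{area}, with $\lambda=2^{-j-3}$, and \eqref{sum Lambda} show that the numbers $c_j=2^{-jq/2}\log(a_j/a_{j+1})$ are square summable. Now
\[
2^{-jq/2}\log(a_{j_0}/a_{j+1})=\sum_{i=j_0}^j2^{-(j-i)q/2}c_i
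\]
is the convolution of $(c_j)$ with a summable sequence, so it is square summable as well. It follows that
\[
\int_0^{a_{j_0}}\kappa(h)^q\log\frac1h\,\frac{dh}h\leq\sum_{j\geq j_0}2^{-jq}\Big(\log\frac1{a_{j+1}}\Big)^2<\infty,
\]
which proves \eqref{log condition}. The part of this integral over $[h,\sqrt h]$ tends to $0$ with $h$, and is at least $\frac38\kappa(h)^q(\log1/h)^2$. So $\kappa(h)=o\big((\log1/h)^{-4/p}\big)$, and \eqref{gauge} ends the proof. \qed
\bigskip

\noindent{\bf Proof of Lemma~\ref{area}.} We apply Carleman's differential inequality method (\cite{Car}) to a truncation of the counting function. We may assume that $\ell=\log(b/8a)$ is positive.
\smallskip

\emph{Truncation.} As $\kappa(a)\geq4\lambda$, there are $x_0$ and $r<1$ with $U_r(x_0+ia)\geq3\lambda a$. A horizontal translation does not change $\Lambda(\lambda)$, so we suppose $x_0=0$. Let $u=(U_r-2\lambda y)^+$ for $0<y<y_0$, and $u=0$ for $y\leq0$. Since $u$ vanishes for $y\leq\delta_r$, it is continuous and subharmonic in $\{y<y_0\}$. We have $u(ia)\geq\lambda a$, and $u\leq M(b)\leq8\lambda b$ for $y\leq b$.

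In the disk $|\zeta|\leq3b/4$, $u$ vanishes off the compact set where $y\geq\delta_r$ and $U_r\geq2\lambda y$. This set is contained in the open subset $\{0<y<y_1,\ U_r>\lambda y\}$ of $\Omega_\lambda$. Convolving $u$ with a smooth radial probability density of small enough support, we obtain a function $v$ which is smooth and subharmonic near the disk $|\zeta|\leq b/2$ and satisfies, in this disk:
\[
0\leq v\leq8\lambda b,\qquad v(ia)\geq\lambda a,\qquad\{v>0\}\subseteq\Omega_\lambda\cap\{y>\delta_r/2\}.
\]

\emph{Growth.} For $t\leq\log(b/2)$ and $0\leq\theta\leq\pi$, set
\[
V(t,\theta)=v(\e^{t+i\theta}),\qquad J(t)=\int_0^\pi V^2\,d\theta,\qquad E_t=\{\theta\,;\ V(t,\theta)>0\}.
\]
The set $E_t$ is open and relatively compact in $(0,\pi)$. By the maximum principle, it is not empty when $t\geq\log a$. Put $\alpha(t)=\pi/|E_t|>1$ if $E_t\neq\emptyset$, and $\alpha(t)=1$ otherwise. Wirtinger's inequality on each component of $E_t$ gives $\int_0^\pi V_\theta^2\,d\theta\geq\alpha^2J$. Since $V_{tt}+V_{\theta\theta}\geq0$, an integration by parts yields
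\[
\frac12J''=\int_0^\pi(V_t^2+VV_{tt})\,d\theta\geq\int_0^\pi(V_t^2+V_\theta^2)\,d\theta\geq\int_0^\pi(V_t^2+\alpha^2V^2)\,d\theta.
\]
Consequently,
\begin{equation}\label{Carleman}
J''\geq2J\qquad\text{and}\qquad J''\geq2\alpha J'.
\end{equation}
Let $t_1=\log(2a)$ and $t_2=\log(b/4)=t_1+\ell$. The function $J$ vanishes near $-\infty$. The first inequality in \eqref{Carleman}, and the sub-mean value property of $v^2$ on the disk $|\zeta-ia|<a$, give
\[
J'(t_1)\geq2\iint_{|\zeta|<2a}\frac{v^2}{|\zeta|^2}\,dx\,dy\geq\frac\pi2\,(\lambda a)^2.
\]
On the other hand, $J$ is convex and non-negative, so
\[
J'(t_2)\leq\frac{J(t_2+\log2)}{\log2}\leq2\pi(8\lambda b)^2.
\]
Integrating $J''/J'\geq2\alpha$, we get $\exp\int_{t_1}^{t_2}\alpha\,dt\leq16\,b/a=128\,\e^\ell$, whence
\begin{equation}\label{alpha}
\int_{t_1}^{t_2}(\alpha-1)\,dt\leq\log128<5.
\end{equation}

\emph{Area.} Among the subsets of $(0,\pi)$ of measure $\beta$, the integral of $1/\sin^2\theta$ is least on the interval centered at $\pi/2$. Since $\sin(\beta/2)\geq\beta/\pi$ and $\cos(\beta/2)\leq(\pi-\beta)/2$, we obtain, for $t_1\leq t\leq t_2$ and $\beta=|E_t|$,
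\[
\int_{E_t}\frac{d\theta}{\sin^2\theta}\geq2\tan\frac\beta2\geq\frac\beta{\pi-\beta}=\frac1{\alpha(t)-1}\,\cdot
\]
As $dx\,dy/y^2=dt\,d\theta/\sin^2\theta$, this gives $\Lambda(\lambda)\geq\int_{t_1}^{t_2}dt/(\alpha-1)$. By \eqref{alpha} and the Cauchy-Schwarz inequality, $\ell^2\leq5\Lambda(\lambda)$. \qed

\section{Univalent symbols with a prescribed gauge}\label{section construction}

We now prove Theorem~\ref{construction}. We work in the half-plane $\Pi=\{\Re z>0\}$; the involution $T(z)=(1-z)/(1+z)$ exchanges $\Pi$ and $\D$. The role of the functions $z(-\log z)^\theta$ of \cite{ST} and \cite{JFA} will be played by a Pick function, defined through the classical exponential representation (see \cite{SSV}, Chapter~6).
\medskip

\noindent{\bf Proof of Theorem~\ref{construction}.} \emph{A real model.} For $k\geq0$, put
\[
h_k=\sup\{h\in(0,1]\,;\ \omega(h)\leq2^{-k}\},\quad s_k=2^{-k}h_k,\quad\ell_k=\log\frac{s_k}{s_{k+1}}\,,\quad\eta_k=\frac{\log2}{\ell_k}\,\cdot
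\]
The $h_k$ are positive, non-increasing, and tend to $0$; moreover $s_0=1$, $s_k\geq2s_{k+1}$, and $0<\eta_k\leq1$. Let $\eta=\eta_k$ on $(s_{k+1},s_k]$, and, for $0<s\leq1$,
\[
G(s)=\exp\Big(-\int_s^1\frac{1-\eta(t)}t\,dt\Big)=s\exp\Big(\int_s^1\frac{\eta(t)}t\,dt\Big).
\]
Both $G(s)$ and $s/G(s)$ are non-decreasing, and $G(s_k)=h_k$. Thus
\begin{equation}\label{G}
h_{k+1}\leq G(s)\leq h_k,\qquad2^{-k-1}\leq\frac s{G(s)}\leq2^{-k}\qquad(s_{k+1}\leq s\leq s_k).
\end{equation}
In particular $G(s)\to0$ as $s\to0$, so that $\eta_k<1$ for some $k$. Since $\omega(h)\leq2^{-k}$ for $h<h_k$, and $\omega(h)>2^{-k}$ for $h>h_k$, we also get, for small $s$,
\begin{equation}\label{G omega}
\tfrac12\,\omega\big(G(s)/2\big)\leq\frac s{G(s)}\leq2\,\omega\big(2G(s)\big).
\end{equation}

\emph{The symbol.} For $z\notin[-1,0]$, define
\[
g(z)=-\int_0^1\frac{1-\eta(t)}{z+t}\,dt,\qquad F(z)=\e^{g(z)},
\]
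and let $\phi=T\circ F\circ T$. The function $F$ is analytic, including at infinity, where its value is $1$, and $F(\bar z)=\overline{F(z)}$. If $\Re z\geq0$ and $0<s=|z|\leq1$, then $|z+t|\geq\max(s,t)$, so
\[
|g(z)-\log G(s)|\leq\int_0^s\frac{dt}s+\int_s^1\frac s{t^2}\,dt\leq2.
\]
Therefore
\begin{equation}\label{modulus}
|F(z)|\approx G(|z|),\qquad\Re z\geq0,\ 0<|z|\leq1.
\end{equation}
For $\Im z>0$, we have $\arg z=\int_0^\infty\Im z\,|z+t|^{-2}\,dt$, and hence
\begin{equation}\label{argument}
0<\Im g(z)\leq\arg z-\int_0^1\frac{\eta(t)\,\Im z}{|z+t|^2}\,dt<\arg z.
\end{equation}
Thus $F$ maps $\overline\Pi\setminus\{0\}$ into $\Pi$, and tends to $0$ at $0$ by \eqref{modulus}. Next,
\[
zg'(z)=\int_0^1\big(1-\eta(t)\big)\frac z{(z+t)^2}\,dt.
\]
For $z\in\Pi$, we have $(z+t)^2/z=z+2t+t^2/z\in\Pi$ and $|z+t|^2\geq|z|^2+t^2$, so that
\begin{equation}\label{derivative}
\Re\big(zg'(z)\big)>0\qquad\text{and}\qquad|zg'(z)|\leq\pi/2.
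\end{equation}
The derivative of $g(\e^\zeta)$ therefore has positive real part on the convex set $|\Im\zeta|<\pi/2$, and $g$ is injective on $\Pi$ (Noshiro-Warschawski). As $|\Im g|<\pi/2$ there, $F$ is injective on $\Pi$ too. We have shown that $\phi\in{\cal U}$.

By \eqref{argument}, $F-1$ maps the upper half-plane into itself. It is analytic off $[-1,0]$, real on the rest of the real axis, and vanishes at infinity. Nevanlinna's representation theorem gives a positive measure $\sigma$ on $[0,1]$ such that $F(z)=1-\int d\sigma(t)/(z+t)$. Since $\Re\frac1{z+t}\leq\frac1{\Re z+t}$ on $\Pi$, we get
\begin{equation}\label{real part}
\Re F(z)\geq F(\Re z),\qquad z\in\Pi.
\end{equation}

\emph{The Carleson function.} A point $w\in\phi(\D)$ close to $\T$ is of the form $w=T(F(z))$, for a unique $z\in\Pi$, which is close to $0$. As $1-|T(z)|^2=4\,\Re z/|1+z|^2$,
\begin{equation}\label{transfer}
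N_\phi(w)=\log\frac1{|T(z)|}\approx\Re z\qquad\text{and}\qquad1-|w|\approx\Re F(z).
\end{equation}
By \eqref{G omega} and \eqref{modulus}, there is a constant $C$ such that, for small $x>0$,
\begin{equation}\label{F omega}
C^{-1}F(x)\,\omega\big(F(x)/C\big)\leq x\leq CF(x)\,\omega\big(CF(x)\big).
\end{equation}
Let $h$ be small. If $w=T(F(z))$ and $|w|\geq1-h$, then $F(\Re z)\lesssim h$, by \eqref{real part} and \eqref{transfer}. So \eqref{transfer} and \eqref{F omega} give $\nu_\phi(h)\lesssim h\,\omega(C'h)$. Conversely, choose $x>0$ with $F(x)=h/2$. Then $T(F(x))\geq1-h$, so $\nu_\phi(h)\gtrsim x\gtrsim h\,\omega(h/2C)$. Hence $\omega$ is a gauge of $\phi$.
\smallskip

\emph{The Schatten classes.} If $C_\phi\in S_p$, then $I_p(\omega)<\infty$ by Theorem~\ref{necessary}. For the converse, put $q=p/2$. By (D), \eqref{transfer} and the change of variable $w=T(F(z))$, it suffices to prove the finiteness of
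\[
X=\int_{\Pi\cap\D}\Big(\frac{\Re z}{\Re F(z)}\Big)^q\Big(\frac{|F'(z)|}{\Re F(z)}\Big)^2d{\cal A}(z).
\]
Let $z\in\Pi$ with $s_{k+1}\leq|z|\leq s_k$, and $\delta=\pi/2-|\arg z|$. We claim that
\begin{equation}\label{angle}
\pi/2-|\arg F(z)|\geq(\delta+\eta_k)/36.
\end{equation}
By \eqref{argument} and symmetry, the left-hand side is at least $\delta+\int_0^1\eta(t)|\Im z|\,|z+t|^{-2}dt$. If $\delta>\pi/3$, then $\delta\geq\eta_k$, and \eqref{angle} follows. Otherwise, $|\Im z|\geq|z|/2$. Since $s_k\geq2s_{k+1}$, the number $|z|$ belongs to some interval $[\tau,2\tau]\subseteq[s_{k+1},s_k]$. This interval has length at least $|z|/2$, and $|z+t|\leq3|z|$ on it. The integral is thus at least $\eta_k/36$, and the claim is proved.

It follows that $\Re F(z)\gtrsim(\delta+\eta_k)|F(z)|$. As $\Re z\leq\delta|z|$, we deduce from \eqref{G}, \eqref{modulus} and \eqref{derivative} that, with absolute constants,
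\[
\frac{\Re z}{\Re F(z)}\lesssim2^{-k}\qquad\text{and}\qquad\frac{|F'(z)|}{\Re F(z)}\lesssim\frac1{|z|\,(\delta+\eta_k)}\,\cdot
\]
In polar coordinates, this gives
\[
X\lesssim\sum_k2^{-kq}\,\ell_k\int_0^\infty\frac{d\delta}{(\delta+\eta_k)^2}=\frac1{\log2}\sum_k2^{-kq}\ell_k^2.
\]
Finally, $\ell_k\leq\log2+\log(1/h_{k+1})$, and, since $h>h_k$ implies $2^{-k}<\omega(h)$,
\[
\sum_k2^{-kq}\Big(\log\frac1{h_k}\Big)^2=2\int_0^1\Big(\sum_{k\,:\,h_k<h}2^{-kq}\Big)\log\frac1h\,\frac{dh}h\lesssim I_p(\omega).
\]
Hence $X\lesssim1+I_p(\omega)$. \qed

\section{From compactness on $H^\Psi$ to Schatten classes}\label{section converse}

When $\Psi\in\Delta^2$, compactness on $H^\Psi$ implies membership in every $S_p$ (\cite{JMAA}, Proposition~4.2). The exact condition is the following.

\begin{theorem}\label{converse}
Let $\Psi$ be an Orlicz function and $0<p<\infty$. Every composition operator which is compact on $H^\Psi$ belongs to $S_p$ if and only if
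\begin{equation}\label{converse condition}
\int_1^\infty\frac{dt}{[D_A^\Psi(t)]^{p/2}}<\infty\qquad\text{for some }A>1.
\end{equation}
For $p\leq2$, this is equivalent to $\Psi\in\Delta^2$.
\end{theorem}

We shall use a theorem of Bishop (\cite{Bis}): every rotation-invariant probability measure $\mu$ on $\overline\D$ with $\int\log(1/|z|)\,d\mu<\infty$ is equal to $m_\phi$ for some symbol $\phi$.
\medskip

\noindent{\bf Proof.} Assume \eqref{converse condition}, and let $C_\phi$ be compact on $H^\Psi$, with $\|\phi\|_\infty=1$. By Lemmas~\ref{kappa} and~\ref{criterion}, $U(x+iy)/y\leq\kappa(y)\lesssim1/D_A(1/y)$ for $0<y\leq y_1$. The change of variable $t=1/y$ shows that the integral in (D) converges.

Assume now that \eqref{converse condition} fails. As each $D_A$ is monotone, there are integers $2=n_1<n_2<\cdots$ such that the numbers
\[
\eps_n=1/D_{k+1}(n),\qquad n_k\leq n<n_{k+1},
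\]
satisfy $\sum_{n_k\leq n<n_{k+1}}\eps_n^{p/2}\geq1$ for every $k$. They are non-increasing, at most $1/2$, and tend to $0$. Let $\mu$ be the rotation-invariant probability measure which gives mass $\eps_n-\eps_{n+1}$ to the circle $|z|=1-1/n$, $n\geq2$, and mass $1-\eps_2$ to the circle $|z|=1/4$. Choose $\phi$ with $m_\phi=\mu$.

For $h\leq1/2$, we have $\rho_\phi(h)=h\,\omega(h)/\pi$, where $\omega(h)=\eps_{\lceil1/h\rceil}$; extended by the value $1$, $\omega$ is a gauge of $\phi$. For each $A$, $\omega(1/t)D_A(t)\leq1$ when $t$ is large, so $C_\phi$ is compact on $H^\Psi$. By rotation invariance, the functions $\phi^n=C_\phi(z^n)$ are orthogonal in $H^2$, and their norms are the singular numbers of $C_\phi$. But
\[
\|\phi^n\|_2^2=\int|z|^{2n}\,d\mu\geq(1-1/n)^{2n}\eps_n\geq\eps_n/16,\qquad n\geq2.
\]
Hence $C_\phi\notin S_p$.

It remains to prove the last assertion. If $\Psi\in\Delta^2$ with constant $A$, then $D_{A^n}(t)\geq t^{2^n-1}$ for large $t$, and \eqref{converse condition} holds for every $p$. Conversely, let \eqref{converse condition} hold with $p\leq2$. Then $1/D_A$ is integrable and non-increasing, so $D_A(t)>t$ for large $t$. Taking $t=\Psi(Ax)$, with $x$ large, we find $x'\leq Ax$ such that $\Psi(x')\geq1$ and $\Psi(Ax')>\Psi(x')\Psi(Ax)$. This forces $x'>x$, and therefore
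\[
\Psi(A^2x)\geq\Psi(Ax')>\Psi(x')\Psi(Ax)\geq[\Psi(x)]^2.
\]
Thus $\Psi\in\Delta^2$. \qed
\bigskip

\noindent{\bf Remark.} The last assertion is false for every $p>2$. Consider
\[
\Psi(x)=x^2+\sum_{n\geq1}\e^{n!}\,(x-n!)^+.
\]
Then $\Psi(x)\approx\e^{n!}x$ for $2\,n!\leq x\leq(n+1)!$, so that $\Psi\notin\Delta^2$. However, for $\Psi(n!)\leq t\leq\Psi\big((n+1)!\big)$,
\[
D_2(t)\geq\frac{\Psi(2\,n!)}{\Psi(n!)}\approx\e^{n!-(n-1)!}\geq t^{1-o(1)},
\]
and \eqref{converse condition} holds for all $p>2$.

\section{Comparison with Bergman-Orlicz spaces}\label{section Bergman}

Let ${\mathfrak B}^\Psi$ be the space of analytic functions in $L^\Psi(\D,{\cal A})$. In \cite{Berg}, Section~4, there is a sufficient condition on $\Psi$ for compactness on $H^\Psi$ to imply compactness on ${\mathfrak B}^\Psi$, and an example where the implication fails. Because our symbols are univalent, they give a necessary and sufficient condition.

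\begin{proposition}
Let $\Phi$, $\Psi$ be Orlicz functions and $0<p\leq\infty$. Every composition operator which is compact on $H^\Phi$ and belongs to $S_p(H^2)$ is compact on ${\mathfrak B}^\Psi$ if and only if, for every $B>1$, there exists $A>1$ such that
\[
\big[D_B^\Psi(t^2)\big]^{1/2}=O\big(D_A^\Phi(t)+(\log t)^{4/p}\big).
\]
\end{proposition}

\noindent{\bf Proof.} Let $\nu_{\phi,2}(h)=\sup_{|w|\geq1-h}\sum_{\phi(z)=w}(\log1/|z|)^2$. By \cite{Berg} (see also the last section of \cite{Li}), $C_\phi$ is compact on ${\mathfrak B}^\Psi$ if and only if $\Psi^{-1}(1/h^2)/\Psi^{-1}\big(1/\nu_{\phi,2}(h)\big)\to0$ as $h\to0$. In view of \eqref{chi}, this means that $\nu_{\phi,2}(1/t)\chi_B^\Psi(t^2)\to0$ for every $B>1$. Now $\nu_{\phi,2}\leq\nu_\phi^2$, with equality when $\phi$ is univalent. So, with $\tilde\chi_B(t)=[\chi_{B^2}^\Psi(t^2)]^{1/2}$, the condition
\begin{equation}\label{Bergman}
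\nu_\phi(1/t)\,\tilde\chi_B(t)\to0\qquad\text{for every }B>1
\end{equation}
implies compactness on ${\mathfrak B}^\Psi$, and is equivalent to it for $\phi\in{\cal U}$.

The functions $\tilde\chi_B$ satisfy \eqref{chi}, and
\[
\tilde D_B(t):=\max_{1\leq s\leq t}\tilde\chi_B(s)/s=\big[D_{B^2}^\Psi(t^2)\big]^{1/2}.
\]
The proof of Lemma~\ref{criterion}, with $\nu_\phi$ in place of $\rho_\phi$, therefore shows that \eqref{Bergman} is equivalent to conditions 2) and 3) of that lemma for the functions $\tilde D_B$. The proof of Theorem~\ref{main} now applies with $\tilde D_B$ in place of $D_B^\Psi$: its first half uses only the sufficiency of \eqref{Bergman}, and its second half uses only symbols in ${\cal U}$. \qed

\end{document}
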